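\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath}
\newcommand{\Fb}{\overline{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Proj}{\mathbb{P}}
\newcommand{\cp}{{\mathfrak p}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\f}{\mathbf{f}}
\newcommand{\codim}{\operatorname{codim}}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\begin{document}
\title{Warning's Inequality and Zeros of Systems of $\cp$-adic Quadratic Forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Throughout this paper $K$ is a finite extension of $\Q_p$, with ring of
integers $\cO$, maximal ideal $\cp=\pi\cO$, and residue field $F$ of
order $q$. Artin's conjecture \cite{Artin} predicts that $r$ quadratic
forms over $K$ in $n>4r$ variables should have a common non-trivial
zero. Hasse \cite{Has} proved this for one form and Demyanov \cite{Dem}
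for two. Three forms were treated by Birch and Lewis \cite{BL} and
Schuur \cite{Schuur}, under restrictions on $F$. For general $r$ the
theorem of Ax and Kochen \cite{AK} applies once $p$ is large in terms of
$r$ and $[K:\Q_p]$, while Leep \cite{Leep1} and Martin \cite{Mar} showed
that about $2r^2$ variables are enough for every $K$. Our starting point
is the theorem of Heath-Brown \cite{HB} that $n>4r$ suffices when
$q\ge(2r)^r$. He also obtained a condition on $q$ which is polynomial in
$r$, at the cost of assuming that $n>r^2$. The survey \cite{HB2} gives
further background.

We shall show that a polynomial condition on $q$ is enough as soon as
$n\ge(4+\varepsilon)r$, and that a sub-exponential one is enough as soon
as $n-4r$ tends to infinity, however slowly. Write
\[\lambda=\frac{3+\sqrt5}{2}=2.618\ldots.\]

\begin{theorem}\label{main}
Let $n=4r+k$ with $k\ge1$. Any $r$ quadratic forms over $K$ in $n$
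variables have a common non-trivial zero over $K$ if one of the
following holds.
\begin{enumerate}
\item[(i)] $q\ge(8r+4)\lambda^{r+2}$;
\item[(ii)] $q\ge(4r+2)^2(k+3)^{3+8r/k}$;
\item[(iii)] $q>(22r)^{2+8r/k}$.
\end{enumerate}
\end{theorem}

Nothing is assumed about $p$ or about ramification. Part (i) improves on
$(2r)^r$ for every $r\ge5$. It shortens in the same way the list of
primes which have to be checked in the theorem of Kim and Yeon
\cite[Theorem 1.1]{KY} on rational zeros of smooth systems. From part
(iii) we obtain the following.

\begin{corollary}\label{c1}
There is a common non-trivial zero if $n\ge(4+\varepsilon)r$ and
$q>(22r)^{2+8/\varepsilon}$ for some $\varepsilon>0$. In particular
there is one if $n\ge r(4+\log 22r)$ and $q\ge(1.5\times10^6)r^2$.
\end{corollary}

For comparison, \cite[Corollary 2]{HB} asks that $n>r^2$ and
$q\ge(4\times10^8)r^2$.

Leep \cite{Leep2} deduced from Heath-Brown's theorem that a quadratic
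form over $K(t_1,\ldots,t_m)$ in more than $2^{m+2}$ variables is
isotropic. His descent from an extension of odd degree is not available
for general systems. For these the bound $(2r)^r$ leads to a condition
on $q$ which is more than exponential in the degree of the
coefficients, and we can replace it by a polynomial one.

\begin{corollary}\label{c2}
For $r,m\ge1$ there is a constant $C=C(r,m)$ with the following
property. Take $r$ quadratic forms in more than $2^{m+2}r$ variables,
whose coefficients are polynomials in $K[t_1,\ldots,t_m]$ of degree at
most $D$, where $D\ge 1$. If $q\ge(2D)^C$ then the forms have a common
non-trivial zero over $K(t_1,\ldots,t_m)$.
\end{corollary}

Theorem \ref{main} will follow from a stronger statement about
congruences, in which the number of variables is unrestricted. Call the
triple $(q,r,c)$ {\em admissible} in each of the following cases.
\begin{enumerate}
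\item[(A)] $c=2$ and $q\ge(8r+4)\lambda^{r+2}$;
\item[(B)] $c=2h/(h-2)$ and $q\ge(4r+2)^2\binom{r+h+1}{h}$, for an
integer $h\ge3$;
\item[(C)] $c=2h/(h-2)$ and $q\ge(22r)^h$, for a real number $h>2$.
\end{enumerate}
In all cases $c\ge2$, and a triple stays admissible if $r$ is decreased.
Let $\mu$ be the Haar measure on $\cO^n$ of total mass 1.

\begin{theorem}\label{warn}
Suppose that $(q,r,c)$ is admissible. Then for all quadratic forms
$f_1,\ldots,f_r\in\cO[x_1,\ldots,x_n]$ and all integers
$m_1,\ldots,m_r\ge0$ we have
\[\mu\{x\in\cO^n:\ f_i(x)\equiv0\ ({\rm mod}\ \cp^{m_i})\ \mbox{for}\
1\le i\le r\}\ge q^{-c(m_1+\ldots+m_r)}.\]
\end{theorem}

In case (A) this inequality is best possible, for all $m_1,\ldots,m_r$.
Indeed, if the binary quadratic form $\nu$ is anisotropic modulo $\cp$,
then equality holds for $f_i=\nu(x_i,y_i)+\pi\nu(z_i,t_i)$. Over
$F[[t]]$ the inequality with $c=2$ is Warning's second theorem
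\cite{War}, applied to the digits of $x$. Over $\cO$ the carries spoil
that argument, and extensions of Warning's theorem such as that of
Clark, Forrow and Schmitt \cite{CFS} involve degrees which grow
exponentially with the $m_i$.

One would most like to treat $n=4r+1$ with a bound for $q$ which is
independent of $r$, or at least polynomial in $r$. We have not achieved
this, and for $n=4r+1$ our condition is still exponential. In \S 5 we
show that estimating Gauss sums by their absolute values, as we do,
cannot replace $\lambda$ by a number smaller than 2.

We turn to the method. By a {\em system} over $F$ we mean a linear map
$a\mapsto Q_a$ from $\Gamma=F^r$ to the quadratic forms on a
finite-dimensional $F$-vector space $V$. We put
\[B_a(x,y)=Q_a(x+y)-Q_a(x)-Q_a(y).\]
A {\em zero} is an $x\in V$ with $Q_a(x)=0$ for all $a$, and it is
{\em non-singular} if $B_a(x,\cdot)\not=0$ for all $a\not=0$. A subspace
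$T\subseteq\Gamma$ {\em vanishes on} a subspace $N\subseteq V$ if
$Q_a(x)=0$ for all $a\in T$ and $x\in N$. We call the system
{\em $c$-stable} if
\begin{equation}\label{stable}
\codim N>c\dim T
\end{equation}
whenever $T\not=0$ vanishes on $N$. Conditions of this shape arise from
the minimization process of Birch and Lewis \cite{BL} and Schmidt
\cite{Sch}, and they underlie \cite{HB}. We shall reach (\ref{stable})
by induction on $m_1+\ldots+m_r$ instead. The heart of the matter is the
following result.

\begin{theorem}\label{finite}
If $(q,r,c)$ is admissible then a $c$-stable system of $r$ forms in $n$
variables over $F$ has at least $\frac12q^{n-r}$ non-singular zeros.
\end{theorem}

The plan of the proof is Heath-Brown's. One counts all zeros and then
the singular ones, both counts being governed by the number of forms
$Q_a$ of each rank $\rho$. He controls the dimension of the rank locus by
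a tangent space argument, and its degree by B\'ezout's theorem for
equations of degree $\rho+1$. This produces a factor which is
exponential in $r$ even for bounded $\rho$. We adjoin a single vector
from the radical of $B_a$ as a further unknown, and show that stability
allows most of those equations to be replaced by bilinear ones. The
exponential factor then becomes a binomial coefficient. Kernel vectors
and multihomogeneous B\'ezout bounds are familiar from work on the
MinRank problem \cite{FLP}. Tangent spaces to rank loci also appear in
the comparison of slice rank with analytic rank \cite{AKZ,CM}, and
related ideas are applied to systems of cubic forms by Dietmann and
Wooley \cite{DW}.

\section{Geometric Estimates}

We shall need to restrict a $c$-stable system to subspaces of $V$. In
this section we therefore fix $c\ge2$ and an integer $u\ge0$, and assume
only that
\begin{equation}\label{off}
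u+\codim N>c\dim T\quad\mbox{whenever $T\not=0$ vanishes on $N$.}
\end{equation}
The restriction of a $c$-stable system to a subspace of codimension $u$
has this property. We shall use the following remark more than once. If
$B_b$ is zero on a subspace $U$, then $Q_b$ is zero on $U$ when $q$ is
odd, and is the square of a linear form on $U$ when $q$ is even. In
either case the zeros of $Q_b$ in $U$ form a subspace of codimension at
most 1.

For a subspace $U\subseteq V$, and a point $x$ of $U$ with coordinates in
an extension of $F$, let $\phi_x$ be the linear map from $\Gamma$ to
$U^*$, over that extension, given by
\[\phi_x(b)=B_b(x,\cdot)|_U.\]
Write $\kappa(U)$ for the dimension of $\ker\phi_x$ when $x$ is the
generic point of $U$. The kernel has this same dimension for all $x$ in
a non-empty Zariski open subset of $U\otimes\Fb$.

\begin{lemma}\label{deriv}
There are an integer $\ell\ge0$, a subspace $T'\subseteq\Gamma$ with
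$\dim T'\ge\kappa(U)+\ell$, and a subspace $N'$ of codimension $\ell$ in
$U$, such that $B_b$ is zero on $N'$ for every $b\in T'$.
\end{lemma}

We first find such subspaces over a rational function field. Put
$\kappa=\kappa(U)$, and let $x=\sum\xi_ie_i$, where the $e_i$ are a basis
of $U$ and the $\xi_i$ are indeterminates. Take a basis
$b_1,\ldots,b_\kappa$ of $\ker\phi_x$ over $F(\xi)$. With further
indeterminates $\eta_i$ we put $b=\sum\eta_ib_i$ and $L=F(\xi,\eta)$. Let
$\ell$ be the rank of $B_b$ on $U\otimes L$, and let $N'$ be its radical
there. Let $T'$ be the $L$-span of the vectors $\partial b$, where
$\partial$ runs over the derivations $\partial/\partial\xi_i$ and
$\partial/\partial\eta_i$, acting on coordinates.

For $y,y'\in N'$ we have
\[0=\partial\{B_b(y,y')\}=B_{\partial b}(y,y')+B_b(\partial y,y')
+B_b(y,\partial y')=B_{\partial b}(y,y'),\]
which is the required vanishing. Since $\partial b/\partial\eta_i=b_i$,
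the space $T'$ contains $\ker\phi_x$. Differentiating the relation
$\phi_x(b)=0$ gives
\[\phi_x(\partial b/\partial\xi_i)=-B_b(e_i,\cdot)|_U.\]
These linear forms span a space of dimension $\ell$, and so
$\dim T'\ge\kappa+\ell$.

To descend to $F$ we remove the indeterminates one at a time. If
$L=L_1(t)$, let $A$ be the localization of $L_1[t]$ at $(t)$. The modules
$T'\cap(\Gamma\otimes A)$ and $N'\cap(U\otimes A)$ are direct summands,
because $A$ is a discrete valuation ring. Their reductions modulo $t$
are therefore subspaces over $L_1$ of the same dimensions as before, and
they inherit the vanishing property. The lemma follows.

\begin{lemma}\label{kappa}
Assume {\rm (\ref{off})}. Let $T$ have dimension $s$ and vanish on
$N\subseteq U$. Put $w=u+\codim N$, the codimension being taken in $V$,
and suppose that $w\ge1$. Then $\kappa(U)\le w-s-1$.
\end{lemma}

Take $\ell,T',N'$ as in Lemma \ref{deriv} and put $s'=\dim(T+T')$. If
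$s'=0$ then $\kappa(U)=s=0$ and there is nothing to prove. Otherwise we
note that $B_b$ is zero on $N\cap N'$ for all $b\in T+T'$. Extend a basis
of $T$ to one of $T+T'$, and apply the remark above to the $s'-s$ new
elements. We find that $T+T'$ vanishes on a subspace of codimension at
most $\ell+s'-s$ in $N$. Now (\ref{off}) gives $w+\ell+s'-s>2s'$, and so
$w-s>s'-\ell\ge\kappa(U)$, as claimed.
\bigskip

We shall use B\'ezout's theorem in the following bihomogeneous form.

\begin{lemma}\label{bez}
Let $g_1,\ldots,g_{r+\rho}\in\Fb[a_1,\ldots,a_r,z_1,\ldots,z_\rho]$, where
$g_i$ has degree at most $d_i$ in $a$ and at most $d_i'$ in $z$. The
number of common zeros at which the differentials of the $g_i$ are
linearly independent is at most the coefficient of $\alpha^r\beta^\rho$
in $\prod_i(d_i\alpha+d_i'\beta)$.
\end{lemma}

The coefficient is the intersection number of the corresponding divisor
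classes on $\Proj^r\times\Proj^\rho$. Each zero of the stated type
contributes 1 to it, and the remaining contributions are non-negative
because the line bundles are generated by their sections. See Fulton
\cite[Example 8.4.2 and Theorem 12.2]{Ful}.
\bigskip

For $a\in\Gamma$ let $U_a$ be the radical of $B_a$, and let
$\rho(a)=\codim U_a$ be its rank. We call $a$ {\em even} if $\rho(a)$ is
even and $Q_a$ is zero on $U_a$. We attach to $a$ a pair $(T_a,N_a)$, in
one of two ways. The pair of the {\em first kind} is defined for every
$a$, by
\[T_a=\{b\in\Gamma:\ B_b|_{U_a}=0\},\qquad
N_a=\{x\in U_a:\ Q_b(x)=0\ \mbox{for all}\ b\in T_a\}.\]
Here $N_a$ is a subspace, by our initial remark. The pair of the
{\em second kind} is defined only for even $a$, by
\[T_a=\{b\in\Gamma:\ Q_b|_{U_a}=0\},\qquad N_a=U_a.\]
The distinction matters only for even $q$. In that case every non-zero
combination of $x_1^2,\ldots,x_r^2$ is the square of a linear form, and
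is determined up to a scalar by its null space. Thus for odd rank the
forms vanishing on a null space do not control the dimension of the
rank locus. This is why we work with $B_a$.

For either kind we put
\[s(a)=\dim T_a,\qquad w(a)=u+\codim N_a.\]
{\em When $u=0$ we shall always leave out $a=0$.} Since $T_a$ contains
$a$ and vanishes on $N_a$, we then have
\begin{equation}\label{range}
w(a)>c\,s(a)\qquad\mbox{and}\qquad w(a)\ge\rho(a).
\end{equation}
We can now give the principal estimate of the paper.

\begin{lemma}\label{count}
Assume {\rm (\ref{off})}, and let $0\le s\le r$ and $w>2s$. For either
kind of pair, the number of $a\in\Gamma$ with $s(a)=s$ and $w(a)=w$ is at
most
\[q^s(w+1)^{w-2s-1}\binom{r-s+w+1}{w}.\]
\end{lemma}

Fix $\rho\le w$, and let $\mathcal A$ be the set of those $a$ under
consideration which have $\rho(a)=\rho$. Put $\kappa=\min(r,w-s-1)$. Then
$s\le\kappa\le r$, and Lemma \ref{kappa} shows that
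$\kappa(U_a)\le\kappa$ for all $a\in\mathcal A$. We shall prove that
\begin{equation}\label{one}
\#\mathcal A\le q^s(\rho+1)^{\kappa-s}\binom{r-\kappa+\rho}{\rho}.
\end{equation}
The right-hand side is at most
$q^s(w+1)^{w-2s-1}\binom{r-s+\rho}{\rho}$, so that the lemma will follow
on summing over $0\le\rho\le w$.

We extend scalars to $\Fb$ without changing the notation. As
$\mathcal A$ is finite, we may impose one non-empty open condition for
each of its elements whenever we choose vectors.

Choose $e_1,\ldots,e_\rho\in V$ so that the polynomial
$\Delta(a)=\det(B_a(e_i,e_j))$ is non-zero at every $a\in\mathcal A$, and
let $E$ be their span. For any $a$ with $\Delta(a)\not=0$, let $P_a$ be
the projection along $E$ onto the orthogonal complement of $E$ with
respect to $B_a$. It is a regular function of $a$, and for
$a\in\mathcal A$ its image is $U_a$. Next choose $v\in V$ so that, for
each $a\in\mathcal A$, the map
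\begin{equation}\label{map}
b\mapsto B_b(P_av,\cdot)|_{U_a}
\end{equation}
has rank at least $r-\kappa$. This is possible because
$\kappa(U_a)\le\kappa$.

Introduce unknowns $z_1,\ldots,z_\rho$ and write $x=v+\sum z_ie_i$. Each
$a\in\mathcal A$ determines a unique point $(a,z)$ for which $x=P_av$. We
call these the marked points. We construct $r+\rho$ equations, in four
groups, which hold at every marked point and have independent
differentials there. Tangent vectors will be written $(b,\xi)$, with
$b\in\Gamma$ and $\xi\in E$.

The first group consists of the $\rho$ equations $B_a(x,e_i)=0$. Their
differentials are $B_b(x,e_i)+B_a(\xi,e_i)$. Since $\Delta(a)\not=0$,
setting these equal to zero determines $\xi$ in terms of $b$. It remains
to find $r$ equations whose differentials, modulo these, are independent
linear forms in $b$.

For any $y\in V$ the equation $B_a(x,y)=0$ holds at the marked points.
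Its differential is $B_b(x,y)+B_a(\xi,y)$, which reduces to
$B_b(P_av,P_ay)$ modulo the first group, because $y-P_ay\in E$. As $y$
varies these linear forms in $b$ fill a space of dimension at least
$r-\kappa$, by the condition on (\ref{map}). We may therefore pick
$r-\kappa$ vectors $y$ in succession, so that the resulting forms are
independent at every marked point. This gives the second group.

The third group involves $a$ alone. For pairs of the first kind we use
the functions
\[\Delta(a)B_a(P_ay,P_ay')\qquad(y,y'\in V).\]
Each is the determinant of the matrix of $B_a$ with rows
$e_1,\ldots,e_\rho,y$ and columns $e_1,\ldots,e_\rho,y'$, and so is a
polynomial of degree at most $\rho+1$. For pairs of the second kind we
use
\[\Delta(a)Q_a(P_ay)\qquad(y\in V).\]
For a quadratic form with indeterminate coefficients over $\Z$, this
expression is half of the preceding determinant, with $y'=y$. That
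determinant is divisible by 2, since modulo 2 the matrix is alternating
of odd order $\rho+1$. Thus we again have a polynomial of degree at most
$\rho+1$, in every characteristic. (These half-determinants are also
used in \cite{HB}.)

In both cases the polynomials vanish on $\mathcal A$. At
$a\in\mathcal A$ their differentials are
\[b\mapsto\Delta(a)B_b(P_ay,P_ay')\qquad\mbox{and}\qquad
b\mapsto\Delta(a)Q_b(P_ay)\]
respectively. The variation of $P_a$ makes no contribution, since $P_ay$
and $P_ay'$ lie in the radical of $B_a$. These differentials span the
annihilator of $T_a$, which has dimension $r-s=(r-\kappa)+(\kappa-s)$.
Hence we can pick $\kappa-s$ linear combinations of our polynomials in
succession, keeping all the differentials independent at every marked
point.

Finally, the polynomials $a_i^q-a_i$ vanish on $\mathcal A$, and their
differentials span all linear forms in $b$. A suitable choice of $s$
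linear combinations of them provides the fourth group.

By Lemma \ref{bez}, the number of marked points is at most the
coefficient of $\alpha^r\beta^\rho$ in
\[(\alpha+\beta)^{\rho+r-\kappa}\{(\rho+1)\alpha\}^{\kappa-s}(q\alpha)^s.\]
This gives (\ref{one}), and Lemma \ref{count} is proved.

\section{Counting Non-singular Zeros}

We begin with the standard expression for the number of zeros in terms
of Gauss sums.

\begin{lemma}\label{gauss}
The number of zeros in $V$ of any system is
\[q^{\dim V-r}\sum_{a\in\Gamma}g(a),\]
where $g(0)=1$, where $|g(a)|\le q^{-\rho(a)/2}$ for all $a$, and where
$g(a)=0$ unless $a$ is even.
\end{lemma}

Let $\psi$ be a non-trivial additive character of $F$, let $G(a)$ be the
mean of $\psi(Q_a(x))$ over $x\in V$, and let $g(a)$ be the mean of
$G(ta)$ over $t\in F^\times$. The formula follows from orthogonality. On
squaring we find that
\[|G(a)|^2=q^{-\dim V}\sum_{y\in U_a}\psi(Q_a(y)).\]
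This equals $q^{-\rho(a)}$ if $Q_a$ is zero on $U_a$. If it is not, then
$q$ is even and $Q_a$ is an additive map of $U_a$ onto $F$, so that the
sum vanishes. Lastly, if $\rho(a)$ is odd then $q$ is odd. Diagonalizing
$Q_a$ we then see that $G(ta)=\chi(t)G(a)$, with $\chi$ the quadratic
character, and hence that $g(a)=0$. This proves the lemma.
\bigskip

We group the bounds of Lemma \ref{count} according to the value of
$j=w-2s$. For $j\ge1$ put
\[S_j=\sum(w+1)^{j-1}\binom{r-s+w+1}{w},\]
the sum being over integers $s\ge0$ for which $w=2s+j$ satisfies
$cs<w\le2r$.

\begin{lemma}\label{Sj}
If $(q,r,c)$ is admissible then $q\ge64$ and $S_1\le q/4$, while
$S_j\le(q/4)^{j/2}$ for every $j\ge2$.
\end{lemma}

In each case we give a number $X$, with $16\le X\le q/4$, such that
$S_1\le X$ and $S_j\le X^{j/2}$ for $j\ge2$.

In case (A) let $\varphi=\sqrt\lambda$ be the golden ratio, and put
$X=(2r+1)\lambda^{r+2}$. With $m=r-s+1$ the binomial coefficient in $S_j$
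is $\binom{2r+j+2-m}{m}$. The sum $\sum_m\binom{M-m}{m}$ is a Fibonacci
number, of size at most $\varphi^M$. Hence
\[S_j\le(2r+1)^{j-1}\varphi^{2r+j+2}.\]
The right-hand side is less than $X$ for $j=1$ and equals $X$ for $j=2$.
Increasing $j$ by 1 multiplies it by $(2r+1)\varphi$, which is at most
$\sqrt X$ because $2r+1\le\lambda^{r+1}$.

In the other two cases the inequality $cs<w$ is equivalent to $w<hj/2$.
In case (B) put $H=\binom{r+h+1}{h}$ and $\theta=\max(1,j/2)$.
Bernoulli's inequality gives
\[\binom{r-s+w+1}{w}\le\prod_{i=1}^{r+1}\Big(1+\frac wi\Big)
\le\prod_{i=1}^{r+1}\Big(1+\frac hi\Big)^{\theta}=H^\theta.\]
There are at most $r$ values of $s$, so that $S_j\le(2r+1)^jH^\theta$, and
we may take $X=(2r+1)^2H$.

In case (C) we use the inequalities $j\le w$ and $r+w+1\le4r$, together
with $(w+1)^w\le e^ww!$. They show that each term of $S_j$ is at most
\[\frac{(w+1)^{w-1}}{w!}(4r)^w\le\frac12(11r)^w.\]
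Summing over $w<hj/2$ gives $S_j\le(11r)^{hj/2}$, and we may take
$X=(11r)^h$. This establishes the lemma.
\bigskip

From now on $(q,r,c)$ is admissible. Consider any system satisfying
(\ref{off}), and either kind of pair. Those $a$ with $w(a)>2r$ contribute
at most $q^rq^{-r-1/2}$ to the sum of $q^{-w(a)/2}$. For the others we
apply (\ref{range}) and Lemmas \ref{count} and \ref{Sj}. The outcome is
\begin{equation}\label{Theta}
\sum_aq^{-w(a)/2}\le q^{-1/2}+\sum_{j\ge1}q^{-j/2}S_j\le\Theta,
\qquad\Theta=\frac{\sqrt q}{4}+\frac12+\frac1{\sqrt q}.
\end{equation}
Here $a$ runs over the elements for which the pair is defined, and $a=0$
is included when $u>0$.

We can now prove Theorem \ref{finite}. Take a $c$-stable system in $n$
variables, so that $u=0$. For pairs of the second kind $w(a)=\rho(a)$ is
even. Thus only even $j$ occur, and $w(a)>2r$ implies $w(a)\ge2r+2$. The
argument leading to (\ref{Theta}) therefore gives
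\[\sum_{a\not=0}|g(a)|\le\frac1q+\sum_{i\ge1}q^{-i}S_{2i}
\le\frac1q+\frac13.\]
By Lemma \ref{gauss} the system has at least $(2/3-1/q)q^{n-r}$ zeros.

A singular zero lies in $U_b$ for some $b\not=0$. Being a zero of every
form in the system, it lies in the subspace $N_b$ of the first kind,
which has codimension $w(b)>0$. The restriction of the system to $N_b$
satisfies (\ref{off}) with $u=w(b)$. For this restriction, an even $a$ of
rank $\rho$ has a pair of the second kind with $w(a)=u+\rho$. Hence
Lemma \ref{gauss} and (\ref{Theta}) show that the number of zeros in
$N_b$ is at most
\[q^{n-w(b)-r}\,q^{w(b)/2}\,\Theta=q^{n-r}q^{-w(b)/2}\,\Theta.\]
Proportional vectors $b$ give the same space $N_b$. We sum over $b$,
using (\ref{Theta}) for pairs of the first kind, and conclude that there
are at most $q^{n-r}\Theta^2/(q-1)$ singular zeros. For $q\ge64$ we have
\[\frac{\Theta^2}{q-1}=\frac{q}{q-1}
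\Big(\frac14+\frac1{2\sqrt q}+\frac1q\Big)^2
\le\frac{64}{63}\Big(\frac{21}{64}\Big)^2=\frac7{64}.\]
Since $2/3-1/64-7/64>1/2$, Theorem \ref{finite} follows.

\section{Deduction of the $\cp$-adic Results}

We prove Theorem \ref{warn} in the following form. If
$\f=(f_1,\ldots,f_r)$, and $\Lambda\subseteq\cO^r$ is a submodule of finite
index $I$, then
\begin{equation}\label{lat}
\mu\{x\in\cO^n:\ \f(x)\in\Lambda\}\ge I^{-c}.
\end{equation}
We use induction on $I$, for all $r$ such that $(q,r,c)$ is admissible.
The case $I=1$ is trivial, so let $I>1$. After a change of basis in
$\cO^r$ we have $\Lambda=\bigoplus\cp^{m_i}$. We discard the forms with
$m_i=0$, which does not affect admissibility, and so may assume that
$\Lambda\subseteq\pi\cO^r$. Reducing $\f$ modulo $\cp$ gives a system
over $F$.

Suppose first that this system is not $c$-stable. Then some $T$ of
dimension $s\ge1$ vanishes on some $N$ of codimension $w\le cs$. Let
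$L\subseteq\cO^n$ be the inverse image of $N$, and let $M\subseteq\cO^r$ be
the inverse image of the annihilator of $T$. Then $\f(L)\subseteq M$. The
coefficients of a quadratic form are integral combinations of its values
at basis vectors and at sums of two of them. Thus, in terms of bases of
$L$ and $M$, the map $\f$ is again given by $r$ quadratic forms over
$\cO$. Moreover $\Lambda\subseteq\pi\cO^r\subseteq M$, and the index of
$\Lambda$ in $M$ is $q^{-s}I$. The induction hypothesis yields
\[\mu\{x\in L:\ \f(x)\in\Lambda\}\ge q^{-w}(q^{-s}I)^{-c}\ge I^{-c}.\]

Suppose next that the system is $c$-stable, and let $x_0\in\cO^n$ reduce to
a non-singular zero. If $J$ is the Jacobian matrix at $x_0$ then
\[\pi^{-1}\f(x_0+\pi y)=\pi^{-1}\f(x_0)+Jy+\pi\f(y),\]
and $J$ has rank $r$ modulo $\cp$. On appending $n-r$ suitable coordinates
of $y$ we obtain a map from $\cO^n$ to itself which is an invertible
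affine map plus $\pi$ times an integral polynomial map. Such a map
permutes the residue classes modulo each power of $\cp$, and so preserves
$\mu$. It follows that $\f(x)\in\Lambda$ for a proportion $q^r/I$ of the
class $x_0+\pi\cO^n$. By Theorem \ref{finite} these classes have total
measure at least $\frac12q^{-r}$. The left-hand side of (\ref{lat}) is
therefore at least $1/(2I)\ge I^{-c}$. This completes the induction, and
proves Theorem \ref{warn}.
\bigskip

For Theorem \ref{main} we may take the forms to be integral. Suppose that
they have no common non-trivial zero. By compactness there is an $m_0$
such that no primitive $x$ satisfies $\f(x)\equiv0\pmod{\cp^{m_0}}$. Thus
every solution modulo $\cp^{m_0+2m}$ lies in $\pi^m\cO^n$. If $(q,r,c)$ is
admissible, Theorem \ref{warn} now gives
\[q^{-nm}\ge q^{-cr(m_0+2m)}\]
for all $m\ge0$, whence $n\le2cr$. It is therefore enough to find an
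admissible triple with $n>2cr$.

Under (i) we use case (A). When $c=2h/(h-2)$ the inequality $n>2cr$ is
equivalent to $h>2+8r/k$. Under (iii) we use case (C), with $h$ slightly
larger than $2+8r/k$. Under (ii) we take $h=\lfloor 8r/k\rfloor+3$. Then
$(r+1)/h\le k/4$, so that
\[\binom{r+h+1}{h}\le\Big\{e\Big(1+\frac{r+1}{h}\Big)\Big\}^h
\le(k+3)^{3+8r/k},\]
and case (B) applies. This proves Theorem \ref{main}.

The first assertion of Corollary \ref{c1} is immediate from (iii). For the
second we take $\varepsilon=\log22r$, and note that
$22^2e^8<1.5\times10^6$.

For Corollary \ref{c2} we compare coefficients, as in Lang \cite{Lang} and
Leep \cite{Leep2}. Let the number of variables be $n$, and look for a
zero whose coordinates are polynomials of degree less than $AD$ in each
$t_i$, where $A$ is a positive integer. There are $n'=n(AD)^m$ unknown
coefficients. They have to satisfy $r'=r(2A+1)^mD^m$ homogeneous
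quadratic equations over $K$, some of which may be trivial. With
$\varepsilon=1/(2^{m+1}r)$ we have
\[\frac{n'}{r'}\ge(4+2\varepsilon)\Big(1+\frac1{2A}\Big)^{-m}
\ge4+\varepsilon,\]
if $A$ is large enough in terms of $r$ and $m$. Corollary \ref{c1} then
applies as soon as $q>(22r')^{2+8/\varepsilon}$, and this holds for
$q\ge(2D)^C$ with a suitable $C=C(r,m)$.

\section{Limitations of the Method}

Our lower bound for the number of zeros requires that
$\sum_{a\not=0}|g(a)|<1$. We end by showing that, for $c=2$, this can force
$q$ to be exponentially large.

Let $\nu$ be an anisotropic binary quadratic form over $F$, and consider
\[Q_i=\nu(x_i,y_i)+zt_i\qquad(1\le i\le r).\]
This system is 2-stable. To see this, let $T$ have dimension $s\ge1$ and
vanish on $N$. Take a basis of $T$ in reduced echelon form, with pivot
set $\mathcal I$. Let $U$ be the space of dimension $2s+2$ on which
$x_i=y_i=t_i=0$ for $i\not\in\mathcal I$, and on which the $t_i$ with
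$i\in\mathcal I$ have a common value $t$. On $U$ the basis becomes
$\nu(x_i,y_i)+zt$, for $i\in\mathcal I$. A common zero with $z=0$ lies on
the $t$-axis, and one with $t=0$ lies on the $z$-axis. If $N\cap U$ had
dimension at least 2 it would contain both axes, which is impossible
since $zt$ does not vanish on their span. Hence $\codim N\ge2s+1$.

If $a$ has exactly $s\ge1$ non-zero coordinates then $Q_a$ is an orthogonal
sum of $s$ anisotropic planes, a hyperbolic plane and a zero form. Thus
$g(a)=(-1)^sq^{-s-1}$, and
\[\sum_{a\not=0}|g(a)|=\frac{(2-1/q)^r-1}{q}.\]
For any fixed $\lambda'<2$ this exceeds 1 whenever $r$ is large and
$q\le\lambda'^{\,r}$. To go below the base 2 in case (A) of
Theorem \ref{finite} by this route, one must therefore exploit
cancellation between the Gauss sums.

\begin{thebibliography}{99}

\bibitem{AKZ} K. Adiprasito, D. Kazhdan and T. Ziegler, On the Schmidt and
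analytic ranks for trilinear forms, arXiv:2102.03659.

\bibitem{Artin} E. Artin, {\em The collected papers of Emil Artin},
(Addison--Wesley, London, 1965), Preface.

\bibitem{AK} J. Ax and S. Kochen, Diophantine problems over local
fields. I, {\em Amer. J. Math.}, 87 (1965), 605--630.

\bibitem{BL} B.J. Birch and D.J. Lewis, Systems of three quadratic forms,
{\em Acta Arith.}, 10 (1964/1965), 423--442.

\bibitem{CFS} P.L. Clark, A. Forrow and J.R. Schmitt, Warning's second
theorem with restricted variables, {\em Combinatorica}, 37 (2017),
397--417.

\bibitem{CM} A. Cohen and G. Moshkovitz, Structure vs.\ randomness for
bilinear maps, {\em Discrete Anal.}, 2022, Paper No.\ 12.

\bibitem{Dem} V.B. Demyanov, Pairs of quadratic forms over a complete
field with discrete norm with a finite field of residue classes,
{\em Izv. Akad. Nauk SSSR. Ser. Mat.}, 20 (1956), 307--324.

\bibitem{DW} R. Dietmann and T.D. Wooley, Systems of cubic forms:
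semistability, minimal models and local solubility, arXiv:2612.43720.

\bibitem{FLP} J.-C. Faug\`ere, F. Levy-dit-Vehel and L. Perret,
Cryptanalysis of MinRank, {\em Advances in Cryptology -- CRYPTO 2008},
Lecture Notes in Comput. Sci. 5157, (Springer, Berlin, 2008), 280--296.

\bibitem{Ful} W. Fulton, {\em Intersection theory}, 2nd edition,
(Springer, Berlin, 1998).

\bibitem{Has} H. Hasse, Darstellbarkeit von Zahlen durch quadratische
Formen in einem beliebigen algebraischen Zahlk\"orper,
{\em J. Reine Angew. Math.}, 153 (1924), 113--130.

\bibitem{HB} D.R. Heath-Brown, Zeros of systems of $\cp$-adic quadratic
forms, {\em Compositio Math.}, 146 (2010), 271--287; arXiv:0810.1122.

\bibitem{HB2} D.R. Heath-Brown, $p$-adic zeros of systems of quadratic
forms, arXiv:1201.0879.

\bibitem{KY} W. Kim and K. Yeon, On systems of quadratic forms in many
variables, arXiv:2611.40098.

\bibitem{Lang} S. Lang, On quasi algebraic closure,
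{\em Ann. of Math. (2)}, 55 (1952), 373--390.

\bibitem{Leep1} D.B. Leep, Systems of quadratic forms,
{\em J. Reine Angew. Math.}, 350 (1984), 109--116.

\bibitem{Leep2} D.B. Leep, The $u$-invariant of $p$-adic function fields,
{\em J. Reine Angew. Math.}, 679 (2013), 65--73.

\bibitem{Mar} G. Martin, Solubility of systems of quadratic forms,
{\em Bull. London Math. Soc.}, 29 (1997), 385--388.

\bibitem{Sch} W.M. Schmidt, Simultaneous $p$-adic zeros of quadratic
forms, {\em Monatsh. Math.}, 90 (1980), 45--65.

\bibitem{Schuur} S.E. Schuur, On systems of three quadratic forms,
{\em Acta Arith.}, 36 (1980), 315--322.

\bibitem{War} E. Warning, Bemerkung zur vorstehenden Arbeit von Herrn
Chevalley, {\em Abh. Math. Sem. Univ. Hamburg}, 11 (1935), 76--83.

\end{thebibliography}

\end{document}
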